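\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calG}{\mathcal{G}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
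\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Unitarization and real forms]{Unitarization of loop group monodromy in reductive groups and their real forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a group of loops in a complex reductive group is unitarized by a positive dressing if and only if it is unitarizable pointwise almost everywhere on the unit circle. The loops may be twisted, reducible, infinite in number, and merely bounded and holomorphic on one side of the circle. We then determine all real forms of simply connected semisimple groups for which pointwise reality of analytic loops implies reality after dressing, up to a constant twist. They are those whose noncompact simple factors are among $\fsl_n(\R)$, $\fsl_n(\C)$, $\fsl_n(\mathbb H)$, $\fso(n,1)$ and $\fe_{6(-26)}$.
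\end{abstract}

\maketitle

\section{Introduction}

Harmonic maps from a Riemann surface to a symmetric space, such as the Gauss maps of constant mean curvature surfaces, come in families parametrized by the unit circle. The method of Dorfmeister, Pedit and Wu \cite{DPW} obtains such a family from a holomorphic linear {\sc ode} depending on a loop parameter $\lambda$. If the surface is not simply connected, the first period problem is to conjugate the monodromy into a real form of the loop group. For a single $\lambda$ this is a finite dimensional question, which trace inequalities often answer. But the conjugating matrix can degenerate as $\lambda$ moves, and one needs a theorem that passes from points to loops.

Schmitt, Kilian, Kobayashi and Rossman \cite{SKKR} proved such a theorem for finitely many analytic loops in $\GL_2(\C)$ which do not all commute, and used it to construct trinoids; see also \cite{Schm}. Dorfmeister and Wu \cite{DW} characterized unitarizability for every finite set of $\SL_2(\C)$-valued functions on the circle and found all unitarizers. Rossman and Schmitt \cite{RS} treated irreducible analytic families in $\SL_n(\C)$, and also determined when the unitarizer is regular on the circle. For noncompact real forms the period problem has been solved for particular potentials, for instance in \cite{BHS}, but we know of no general theorem of this kind.

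Our first result (Theorem~\ref{thm:compact}) removes the hypotheses of the theorem of \cite{SKKR} other than pointwise unitarizability, which is necessary. It holds in every complex reductive group, for twisted loops, for any number of generators, without nondegeneracy, and without analyticity across the circle. As in \cite{SKKR}, we find an invariant Hermitian form and factor it. Here the form is given by a closed formula, and the factorization is the matrix Szeg\H{o} theorem \cite{WM,HL}.

The natural next statement would be the same theorem for every real form. This is false, already for $\SU(2,1)$. Our second result (Theorem~\ref{thm:real}) gives the exact range of validity among simply connected semisimple groups: the theorem holds if and only if all components of the restricted root system are of type $A$. This range contains $\SU(1,1)$, $\SL_3(\R)$ and $\mathrm{Spin}(n,1)$, which occur for surfaces in Minkowski space, affine spheres and Willmore surfaces. Again no irreducibility is needed. The conclusion is weaker than in the compact case: the dressing is not asserted to be positive, and a constant twist must in general be allowed.

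The existence proof combines Scheiderer's Hasse principle \cite{Sche} with Bruhat--Tits theory over $\R((t))$. For compact groups its local step is a case of the lifting of analytic curves over invariants \cite{AKLM}. The main obstruction for the other real forms is a jump in the Krein signature of an eigenvalue.

\section{Loop groups}\label{sec:loops}

Write $C_r$ for the circle $|\lambda|=r$, $I_1$ for the open unit disk, and $A_r$ for the annulus $r<|\lambda|<1/r$. We call $A_r\cap I_1$ a \emph{collar}. Let $G\subset\GL_n(\C)$ be a reductive algebraic group closed under the conjugate transpose $g\mapsto g^*$, and let $K=G\cap\mathrm U_n$. Every complex reductive group with a chosen maximal compact subgroup has this form. We use the following terms.
\begin{enumerate}
\item An \emph{analytic loop} is a holomorphic map from some $A_r$ to $G$. It is \emph{unitary} if it maps $\bbS^1$ to $K$.
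\item A \emph{collar loop} is a holomorphic map from some collar to $G$ with relatively compact image. We identify loops that agree near $\bbS^1$, so analytic loops are collar loops.
\item Let $\sigma$ be a holomorphic automorphism of $G$ with $\sigma^k=\mathrm{id}$, and let $\omega=e^{2\pi i/k}$. A map $H$ is \emph{$\sigma$-twisted} if $H(\omega\lambda)=\sigma(H(\lambda))$.
\item A subset of $G$ is \emph{unitarizable} if one element of $G$ conjugates all of it into $K$. Equivalently, it generates a relatively compact group. Tuples are always conjugated simultaneously.
\end{enumerate}

\noindent{\bf Monodromy.}
Let $\Phi$ solve $d\Phi=\Phi\xi$ on the universal cover of a Riemann surface $M$, with values in loops on $C_r$ and with monodromy $\chi$. Dressing $\Phi$ to $C\Phi$ replaces $\chi$ by $C\chi C^{-1}$. If these loops extend holomorphically to unitary loops, then by uniqueness of the $r$-Iwasawa decomposition $C\Phi=FB$ they are also the monodromy of $F$, and $F^{-1}dF$ descends to $M$; compare \cite{SKKR}. Only the loops themselves enter below.

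\smallskip
\noindent{\bf Boundary values.}
A bounded holomorphic function on a collar has nontangential limits almost everywhere on $\bbS^1$. Unless it vanishes identically, the logarithm of their modulus is integrable \cite{Dur}. In particular collar loops have values in $G$ almost everywhere on $\bbS^1$. We call a holomorphic map $C:I_1\to\GL_n(\C)$ \emph{outer} if $\varphi C$ and $\varphi C^{-1}$ are bounded for some bounded scalar outer function $\varphi$. Smirnov's theorem says that a holomorphic function $f$ on $I_1$ is bounded if $\varphi f$ is bounded for such a $\varphi$ and $f$ has bounded boundary values.

\begin{lemma}\label{lem:reflect}
Let $U$ be a small disk centered on $\bbS^1$ and $F:U\cap I_1\to\GL_n(\C)$ a holomorphic map. Suppose that $\varphi F^{\pm1}$ are bounded for a bounded outer function $\varphi$, and that $F$ has unitary boundary values almost everywhere on $U\cap\bbS^1$. Then $F$ extends holomorphically across $U\cap\bbS^1$ by $F(\lambda)=(F(1/\bar\lambda)^*)^{-1}$.
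\end{lemma}

\begin{proof}
Any point of $U\cap\bbS^1$ is interior to the outer side of a small polar rectangle $R\subset U\cap I_1$ at whose two corners on $\bbS^1$ the function $\varphi$ has nonzero radial limits. Then $\|F^{\pm1}\|\le c$ on $\partial R\cap I_1$ for some $c\ge1$. Let $\varphi_m$ be outer with boundary modulus $\min(1,m|\varphi|)$. The maps $\varphi_mF^{\pm1}$ are bounded on $R$ and have norm at most $c$ almost everywhere on $\partial R$, hence on $R$. Since $|\varphi_m|\to1$ pointwise, $\|F^{\pm1}\|\le c$ on $R$. Thus $F$ and its reflection are bounded and have the same boundary values almost everywhere, and Morera's theorem applies.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $H,F:\Omega\to G^\ell$ be holomorphic on a domain $\Omega\subset\C$ and conjugate at uncountably many points. Then there is a regular function $p$ on $G^{2\ell}$ such that $p(H,F)\not\equiv0$, and such that every pair in the closure of the image of $(H,F)$ at which $p\neq0$ is a conjugate pair.
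\end{lemma}

\begin{proof}
By the identity theorem, the Zariski closure $W$ of the image is irreducible and the conjugate pairs are dense in $W$. They form a constructible set, so they contain a nonempty open subset $\{p\ne0\}$ of $W$.
\end{proof}

\section{Unitarization in reductive groups}\label{sec:compact}

The following theorem shows that pointwise unitarizability is the only obstruction to unitarizing a group of loops by a positive dressing.

\begin{theorem}\label{thm:compact}
For any group $\Gamma$ of collar loops in $G$ the following are equivalent.
\begin{enumerate}
\item[(i)] Each finite subset of $\Gamma$ is unitarizable at almost every point of $\bbS^1$.
\item[(ii)] There is an outer map $C:I_1\to G$ such that $CHC^{-1}$ extends to a unitary analytic loop for every $H\in\Gamma$.
\end{enumerate}
In this case, if $H$ is holomorphic on $A_r\cap I_1$, then $CHC^{-1}$ is holomorphic on $A_r$. If $\Gamma$ consists of $\sigma$-twisted loops and $\sigma(K)=K$, then $C$ can be chosen $\sigma$-twisted.

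If $\Gamma$ consists of analytic loops, then $C$ can also be chosen to extend holomorphically across all but finitely many points of $\bbS^1$, and {\rm(i)} is equivalent to each of the following.
\begin{enumerate}
\item[(iii)] $\Gamma(\lambda)$ is unitarizable for a dense set of $\lambda\in\bbS^1$.
\item[(iv)] $\Gamma(\lambda)$ is unitarizable for all but finitely many $\lambda\in\bbS^1$.
\end{enumerate}
\end{theorem}

We need two lemmas. The first replaces the Haar average by the finite Casimir-type average familiar from the theory of semisimple algebras. Let $P$ denote the set of positive definite Hermitian $n\times n$ matrices.

\begin{lemma}\label{lem:form}
Let $\Gamma_0\subset\GL_n(\C)$ be a relatively compact group, and let $B_1,\dots,B_d\in\Gamma_0$ be a basis of its linear span. Then the matrix $\calG_{ij}=\tr(B_iB_j^{-1})$ is invertible, and
\begin{equation}\label{eq:X}
X=\sum_{i,j=1}^d(\calG^{-1})_{ij}\,B_i^*B_j
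\end{equation}
satisfies $X\ge\frac1n\Id$ and $\gamma^*X\gamma=X$ for all $\gamma\in\Gamma_0$.
\end{lemma}

\begin{proof}
Let $a^\dagger$ be the adjoint of $a$ for some $\Gamma_0$-invariant inner product on $\C^n$, so that $\gamma^\dagger=\gamma^{-1}$ on $\Gamma_0$. Give the span of $\Gamma_0$ the inner product $\langle a,b\rangle=\tr(a^\dagger b)$. Then $\calG_{ij}=\langle B_j,B_i\rangle$, so $\calG$ is invertible and $X=\sum_le_l^*e_l$ for every orthonormal basis $(e_l)$ of the span. With $(e_l)$ also $(e_l\gamma)$ is an orthonormal basis, which proves invariance. Choosing $e_1=n^{-1/2}\Id$ gives the lower bound.
\end{proof}

\begin{lemma}\label{lem:szego}
Let $h:\bbS^1\to P\cap G$ be measurable with $\|\log h\|$ integrable. Then there is a unique outer map $C$ with $C(0)\in P$ and $C^*C=h$ almost everywhere on $\bbS^1$. It takes values in $G$, and it extends holomorphically across every open arc on which $h$ is real analytic.
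\end{lemma}

\begin{proof}
The matrix Szeg\H{o} theorem \cite{WM,HL} states that a measurable $W$ with $0\le W\le\Id$ and $\log\det W$ integrable equals $A^*A$, where $A$ is bounded and holomorphic on $I_1$ and $\det A$ is outer. Let $\varphi$ be outer with $|\varphi|^2=e^{-\|\log h\|}$ on $\bbS^1$, and take $W=|\varphi|^2h$. Then $C=A/\varphi$ is outer by Cramer's rule. A constant unitary left factor arranges $C(0)\in P$.

If $C_1$ is a second solution, then $C_1C^{-1}$ extends to the Riemann sphere by Lemma~\ref{lem:reflect}. So it is a unitary constant, and the normalization gives $C_1=C$. Where $h$ is analytic, $h^{1/2}$ extends holomorphically, and Lemma~\ref{lem:reflect} applies to $Ch^{-1/2}$.

Since $G$ is reductive, $\GL_n(\C)/G$ is affine, so $G$ is the stabilizer of a vector $v$ in a rational representation $\pi$ of $\GL_n(\C)$. Choose an inner product with $\pi(g^*)=\pi(g)^*$. The map $w=\pi(C)v$ is holomorphic and $w'=\pi(C^{-1})^*v$ is antiholomorphic. On $\bbS^1$ the equation $\pi(h)v=v$ gives $w=w'$ and $|w|=|v|$. By Smirnov's theorem both maps are bounded. They are therefore Poisson integrals of the same function, so $w=w'$ is constant. At $\lambda=0$ this says $\pi(C(0))^2v=v$. As $\pi(C(0))$ is positive definite, it fixes $v$. Hence $w\equiv v$, and $C$ takes values in $G$.
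\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
We apply \eqref{eq:X} at each point of the circle, project the resulting form into $G$, and factor it by Lemma~\ref{lem:szego}. In the twisted case we first replace $G$ by its image under $g\mapsto\diag(g,\sigma g,\dots,\sigma^{k-1}g)$. Then $\sigma$ is conjugation by a unitary matrix $s$.

Assume (i). Choose $B_1,\dots,B_d\in\Gamma$, with $d$ maximal, such that the $n^2\times d$ matrix of their entries has a $d\times d$ minor which is not identically zero. This minor is nonzero almost everywhere on $\bbS^1$. Given $H\in\Gamma$, let $\Gamma_H$ be the group generated by $H$ and the $B_i$. For almost every $\lambda$ the group $\Gamma_H(\lambda)$ is relatively compact, and by maximality of $d$ the $B_i(\lambda)$ are a basis of its span. So \eqref{eq:X} defines a measurable map $X$, independent of $H$, such that
\begin{equation}\label{eq:bounds}
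H^*XH=X,\qquad \tfrac1n\Id\le X\le c\,|\det\calG|^{-1}\Id
\end{equation}
almost everywhere. Here $c$ is a constant, and the upper bound is Cramer's rule. The function $\det\calG$ is bounded and holomorphic on a collar and is not identically zero. Hence $\|\log X\|$ is integrable.

Give $P$ the nonpositively curved metric which is invariant under $X\mapsto g^*Xg$ and in which the distance from $\Id$ to $X$ is the Hilbert--Schmidt norm of $\log X$. The submanifold $P\cap G$ is closed and totally geodesic. The nearest point projection $\Pi:P\to P\cap G$ is real analytic, does not increase distances, and commutes with the actions of $G$ and $s$; see \cite{Mos}. Thus $h=\Pi(X)$ satisfies $H^*hH=h$, and $\|\log h\|$ is integrable.

Let $C$ be the factor of $h$ from Lemma~\ref{lem:szego}. Then $CHC^{-1}$ has unitary boundary values, and Lemma~\ref{lem:reflect} extends it from $A_r\cap I_1$ to $A_r$. This proves (ii). In the twisted case $\calG(\omega\lambda)=\calG(\lambda)$, so $h(\omega\lambda)=sh(\lambda)s^{-1}$. Uniqueness in Lemma~\ref{lem:szego} gives $C(\omega\lambda)=sC(\lambda)s^{-1}$.

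Conversely, assume (ii). Apply Lemma~\ref{lem:spread} on a collar to a tuple $H$ from $\Gamma$ and to $F=CHC^{-1}$. The bounded function $p(H,F)$ is nonzero almost everywhere on $\bbS^1$, which gives (i).

Finally let the loops be analytic. Clearly (iv) implies (i) and (iii). Under either (i) or (iii), the argument above gives \eqref{eq:bounds} on a dense subset of $\bbS^1$ for each $H$. The zero set $E$ of $\det\calG$ on $\bbS^1$ is then finite, and $X$ is analytic off $E$. By continuity \eqref{eq:bounds} holds on $\bbS^1\setminus E$ for all $H\in\Gamma$, which proves (iv). Moreover $h$ is analytic off $E$, so $C$ extends across $\bbS^1\setminus E$.
\end{proof}

\begin{remark}
For untwisted analytic loops in $\GL_n(\C)$, the unitarizer can be made holomorphic on the closed disk, as it is in \cite{SKKR}. Here $h=X$, and $X$ extends meromorphically to a neighborhood of $\bbS^1$. Choose a polynomial $q$ with zeros only in $E$ such that $qX$ is holomorphic there. By \eqref{eq:bounds} and Smirnov's theorem, $C^{-1}$ and $qC$ are bounded in $I_1$. The continuation of $qC$ to the outside is $C^{-1}(1/\bar\lambda)^*q(\lambda)X(\lambda)$, which is also bounded. So the points of $E$ are removable singularities of the unitarizer $qC$. A constant unitary factor makes its value at $0$ upper triangular with positive diagonal.
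\end{remark}

\begin{remark}
The theorem fails for loops that are only smooth on $\bbS^1$. Let $f=\frac12e^{-1/|\lambda-1|^2}$, and consider
\[
\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad
\begin{pmatrix}\sqrt{1-f}&f\\-1&\sqrt{1-f}\end{pmatrix}.
\]
For $\lambda\ne1$ the invariant forms are the multiples of $\diag(1,f)$. So $f$ is the ratio of the squared lengths of the columns of any unitarizer. Since $\log f$ is not integrable, no unitarizer is outer.
\end{remark}

\section{Monodromy in arbitrary real forms}\label{sec:real}

From now on $G$ is connected, simply connected and semisimple. Let $\tau$ be an antiholomorphic involution of $G$, with fixed group $G_\R$ and real Lie algebra $\fg_\R$. We embed $G$ in $\GL_n(\C)$ so that $\tau$ is entrywise conjugation. The normalizer of $G_\R$ is
\[
\calN=\{g\in G: g^{-1}\tau(g)\text{ is central}\}.
\]
Twisting automorphisms $\sigma$ are assumed to commute with $\tau$. We write $\lambda=e^{i\theta}$ and $\vartheta=2\pi/k$, so that twisted loops satisfy $H(\theta+\vartheta)=\sigma(H(\theta))$.

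\begin{definition}\label{def:dress}
A tuple $H=(H_1,\dots,H_\ell)$ of $\sigma$-twisted analytic loops \emph{can be dressed into $G_\R$} if there are $\delta>0$, $\varepsilon\in\calN$ and a smooth map $C:\R+i\delta\to G$ with
\[
C(\theta+\vartheta)=\varepsilon\,\sigma(C(\theta)),
\]
such that $H$ and $F=CHC^{-1}$ extend holomorphically to a neighborhood of the strip $|\im\theta|\le\delta$, and $F$ takes values in $G_\R^\ell$ on $\R$.
\end{definition}

If $\varepsilon=\Id$, then $C$ is a twisted loop on $C_r$ with $r=e^{-\delta}$. In general the entries of $F$ are real loops twisted by $\Int(\varepsilon)\circ\sigma$, where $\Int(\varepsilon)$ is conjugation by $\varepsilon$. Remark~\ref{rem:eps} shows that $\varepsilon$ is needed. By Lemma~\ref{lem:spread}, a tuple that can be dressed is conjugate into $G_\R$ at all but finitely many points of $\bbS^1$. The next theorem says when the converse holds.

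\begin{theorem}\label{thm:real}
The following are equivalent.
\begin{enumerate}
\item[(i)] For every $\sigma$, every tuple of $\sigma$-twisted analytic loops which is conjugate into $G_\R$ at a dense set of points of $\bbS^1$ can be dressed into $G_\R$.
\item[(ii)] Every tuple of untwisted loops which is holomorphic on $\C^*$, and conjugate into $G_\R$ at all but at most two points of $\bbS^1$, can be dressed into $G_\R$.
\item[(iii)] Every noncompact simple ideal of $\fg_\R$ is isomorphic to one of
\begin{equation}\label{eq:list}
\fsl_m(\R),\quad\fsl_m(\C),\quad\fsl_m(\mathbb H),\quad\fso(m,1),\quad\fe_{6(-26)}.
\end{equation}
\end{enumerate}
If $G$ is simple and {\rm(iii)} fails, then {\rm(ii)} fails for a tuple whose centralizer is the center of $G$ at all but two points of $\bbS^1$.
\end{theorem}

Clearly (i) implies (ii). This section proves that (iii) implies (i), and Section~\ref{sec:obstr} proves the rest. Condition (iii) means that every component of the restricted root system $\Sigma$ of $\fg_\R$ has type $A$ \cite[Appendix C]{Kna}. We assume this in the following three lemmas. The first solves the problem near one point, and the other two compare local solutions.

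\begin{lemma}\label{lem:local}
Let $H:(\C,0)\to G^\ell$ be a holomorphic germ which is conjugate into $G_\R$ on a set of real $t$ accumulating at $0$ from both sides. Then there is a convergent Puiseux series $g(t)$ with values in $G$ such that $gHg^{-1}$ is holomorphic at $0$ and takes values in $G_\R^\ell$ for real $t$.
\end{lemma}

\begin{proof}
Let $\Bbbk$ be the field of convergent real Laurent series. Its algebraic closure $\bbF$ is the field of convergent complex Puiseux series. The Galois group of $\bbF$ over $\Bbbk(i)$ is $\widehat\Z$, so $\Bbbk(i)$ has cohomological dimension one. The field $\Bbbk$ has exactly two orderings, given by the sign of a function for small $t>0$ and for small $t<0$. Let $\Bbbk_\pm\subset\bbF$ be corresponding real closures, so that $\bbF=\Bbbk_\pm(i)$.

\emph{Step 1: a real solution with poles.}
Let $O$ be the conjugation orbit of $H$ in $G^\ell$ over $\bbF$. It is defined over $\Bbbk(i)$. By the Tarski--Seidenberg theorem, whether a tuple is conjugate into $G_\R$ is decided by the signs of finitely many polynomials in the real and imaginary parts of its entries, and the same test is valid over every real closed extension of $\R$. For $H(t)$ these signs are constant on each side of $0$. So $O$ meets both $G(\Bbbk_+)^\ell$ and $G(\Bbbk_-)^\ell$. In particular $O$ is stable under the conjugation of $\bbF$ over $\Bbbk_+$, which is nontrivial on $\Bbbk(i)$. Hence $O$ is a homogeneous space of $G$ defined over $\Bbbk$.

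Scheiderer's theorem \cite{Sche} states that if $\Bbbk$ is perfect and $\Bbbk(i)$ has cohomological dimension at most one, then a homogeneous space of a connected linear $\Bbbk$-group has a $\Bbbk$-point as soon as it has a point over every real closure. So $H'=g_1Hg_1^{-1}\in G(\Bbbk)^\ell$ for some $g_1\in G(\bbF)$.

\emph{Step 2: removing the poles.}
All words in the $H_j^{\pm1}$ are holomorphic at $0$. Therefore $H'$ generates a bounded subgroup of $G(\hat\Bbbk)$, where $\hat\Bbbk=\R((t))$. We use the following facts about the Bruhat--Tits building of $G$ over $\hat\Bbbk$ \cite[\S\S1--3]{Tit}. Let $S$ be a maximal $\R$-split torus and $\fa$ its real Lie algebra. The apartment of $S$ is $\fa$, its walls are the hyperplanes $\alpha=m$ with $\alpha\in\Sigma$ and $m\in\Z$, and the stabilizer of the origin is $G(\R[[t]])$. As $G$ is simply connected, every bounded subgroup fixes a vertex. Every vertex is $G(\hat\Bbbk)$-conjugate to one in $\fa$.

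In type $A$ all coefficients of the highest root equal $1$, so all roots take integer values at every vertex in $\fa$. Such a vertex is thus moved to the origin by $t^\mu$, for a cocharacter $\mu$ of the image of $S$ in the adjoint group. Consequently there are $\mu$ and $g_2\in G(\hat\Bbbk)$ with
\[
t^\mu g_2H'g_2^{-1}t^{-\mu}\in G(\R[[t]])^\ell .
\]
This condition on $g_2$ is $t$-adically open, so by Artin approximation \cite{Art} we may take $g_2\in G(\Bbbk)$. The tuple is then convergent. A multiple of $\mu$ is a cocharacter of $S$, so $t^\mu$ lifts to $G(\bbF)$. Put $g=t^\mu g_2g_1$.
\end{proof}

\begin{lemma}\label{lem:log}
Let $x=a^{-1}\tau(a)$ with $a\in G$. Then $x=z\exp(2\pi iX)$, where $z$ is central, $X\in\fg_\R$ is fixed by the centralizer of $x$, and the eigenvalues of $\ad X$ have real parts in $(-1,1)$.
\end{lemma}

\begin{proof}
By the Jordan and polar decompositions, $x=e\exp Y$ uniquely, where $e\in G$ is semisimple with eigenvalues of modulus one, $Y\in\fg$ has real eigenvalues, and $e$ commutes with $Y$. Both commute with the centralizer of $x$. From $\tau(x)=x^{-1}$ we get $\tau(e)=e^{-1}$ and $\tau Y=-Y$. Hence $e=b^{-1}\tau(b)$ with $b=a\exp(Y/2)$.

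The automorphisms $\tau$ and $\Int(e)$ generate a relatively compact group. By Cartan's fixed point theorem they preserve a maximal compact subgroup $U$ of $G$. As $U$ is its own normalizer, $e\in U$. Write $b=pu$ with $p\in\exp(i\mathfrak u)$ and $u\in U$. Uniqueness of this decomposition, applied to $\tau(b)=be$, gives $e=u^{-1}\tau(u)$.

Let $\fg_\R=\fk\oplus\fp$ be the Cartan decomposition with $\mathfrak u=\fk\oplus i\fp$. Since $U=U^\tau\exp(i\fp)$, we obtain $e=\exp(2\pi iW)$ with $W\in\fp$. Let $\fa\subset\fp$ be maximal abelian and contain $W$. On each component of $\Sigma$ the roots are the differences of coordinates. Taking integer parts of the coordinates of $W$ gives $\mu\in\fa$ with
\[
\alpha(\mu)\in\Z,\qquad|\alpha(W-\mu)|<1\qquad(\alpha\in\Sigma).
\]
Then $z=\exp(2\pi i\mu)$ is central, and the centralizer of $e$ has Lie algebra $\ker\ad(W-\mu)$. Centralizers of semisimple elements in a simply connected group are connected \cite{Ste}. So the centralizer of $e$ fixes $W-\mu$, and in particular $[Y,W-\mu]=0$. Now $X=W-\mu+Y/(2\pi i)$ has all the stated properties.
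\end{proof}

\begin{lemma}\label{lem:transition}
Let $a$ and $F$ be holomorphic germs at $q\in\R$ with values in $G$ and $G^\ell$. Suppose that $F$ and $aFa^{-1}$ take values in $G_\R^\ell$ on the real axis. Then $a=\nu\exp(-\pi iX)$ for holomorphic germs $\nu$ and $X$ such that $X$ commutes with $F$, and $\nu$ takes values in $\calN$ on the real axis.
\end{lemma}

\begin{proof}
On the real axis $x=a^{-1}\tau(a)$ is analytic, commutes with $F$, and satisfies $\tau(x)=x^{-1}$. Write $x(q)=z\exp(2\pi iX_0)$ as in Lemma~\ref{lem:log}; then $\tau(z)=z^{-1}$. No eigenvalue of $\ad X_0$ is a nonzero integer, so $X\mapsto z\exp(2\pi iX)$ is biholomorphic near $X_0$. Hence $x=z\exp(2\pi iX)$ has a unique continuous solution with $X(q)=X_0$, and it is analytic. The germs $\tau X$ and $\Ad(F_j)X$ are also such solutions, so they equal $X$. Finally $\nu=a\exp(\pi iX)$ satisfies $\nu^{-1}\tau(\nu)=z$ on the real axis.
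\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}, {\rm(iii)} implies {\rm(i)}]
We cover the circle by local solutions. By Lemma~\ref{lem:transition} each transition map has a real factor and a factor that commutes with the loops. We remove the real factors analytically and the others by a cutoff.

Apply Lemma~\ref{lem:local} at each $p\in\R$ with $t=\theta-p$. We regard the Puiseux series as a holomorphic function on a disk about $p$, slit along the downward vertical ray from $p$. By compactness of $\R/\vartheta\Z$ we find points $q_j<q_{j+1}$ $(j\in\Z)$ with $q_{j+m}=q_j+\vartheta$ for some $m\geq3$, and maps $g_j,F_j$, with these properties:
\begin{enumerate}
\item $F_j$ is holomorphic near $[q_j,q_{j+1}]$ and takes values in $G_\R^\ell$ on $\R$.
\item $g_j$ is holomorphic near $[q_j,q_{j+1}]$, except on a downward ray from one real point different from $q_j$ and $q_{j+1}$, and $g_jHg_j^{-1}=F_j$.
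\end{enumerate}
Near $q_j$, Lemma~\ref{lem:transition} gives
\[
g_j=\nu_j\exp(-\pi iX_j)\,g_{j-1},\qquad F_j=\nu_jF_{j-1}\nu_j^{-1},
\]
where $X_j$ commutes with $F_{j-1}$. We make all choices in one period and transport them by $\sigma$. Thus $g_{j+m}(\theta+\vartheta)=\sigma(g_j(\theta))$, and likewise for $F_j$, $\nu_j$ and $X_j$.

We next find $\varepsilon\in\calN$ and real analytic maps $b_j$ from real neighborhoods of $[q_j,q_{j+1}]$ to $\calN$ such that
\begin{equation}\label{eq:b}
b_{j-1}=b_j\nu_j\ \text{ near }q_j,\qquad b_{j+m}(\theta+\vartheta)=\varepsilon\,\sigma(b_j(\theta)).
\end{equation}
For fixed $\varepsilon$ these equations describe the sections of a real analytic bundle over $\R/\vartheta\Z$ with fiber $\calN$. Solve the first equation continuously along $[q_0,q_m]$, and put $\varepsilon=b_m(q_m)\sigma(b_0(q_0))^{-1}$. For this $\varepsilon$ the bundle has a continuous section, and hence a smooth one. Approximate it in $C^1$ by an analytic map $s$ into the total space \cite[Chapter 2, \S5]{Hir}. The projection of $s$ is an analytic diffeomorphism of the circle, and composing $s$ with its inverse gives an analytic section.

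By \eqref{eq:b} the tuples $b_jF_jb_j^{-1}$ fit together to an analytic map $F:\R\to G_\R^\ell$ with $F(\theta+\vartheta)=\varepsilon\sigma(F(\theta))\varepsilon^{-1}$. Extend $F$ and the $b_j$ holomorphically, and take $\delta>0$ small. Let $\chi$ be a smooth function on $\R$ which is $0$ to the left and $1$ to the right of a small interval about $0$. On the line $\R+i\delta$ put
\[
C=b_{j-1}\exp\bigl(-\pi i\,\chi(\re\theta-q_j)\,X_j\bigr)\,g_{j-1}
\]
for $\re\theta$ near $q_j$, and put $C=b_jg_j$ on the rest of $[q_j,q_{j+1}]+i\delta$. The formulas agree where they meet, by \eqref{eq:b}. Since $X_j$ commutes with $F_{j-1}$, we have $CHC^{-1}=F$. The periodicity of the data gives $C(\theta+\vartheta)=\varepsilon\sigma(C(\theta))$.
\end{proof}

\begin{remark}\label{rem:eps}
In the proof, $\varepsilon$ may be moved within its component of $\calN$. So it can be taken from a fixed finite set, and $\varepsilon=\Id$ suffices if $\calN$ is connected, as it is for compact $G_\R$.

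For $\SL_2(\R)$ one cannot always take $\varepsilon=\Id$. Let $R(\theta)$ consist of the four unipotent triangular matrices whose off-diagonal entry is $\cos(\theta/2)$ or $\sin(\theta/2)$. Conjugation by $\diag(e^{i\theta/4},e^{-i\theta/4})$ turns $R$ into a tuple of analytic loops. A dressing with $\varepsilon=\Id$ would give a $2\pi$-periodic real tuple $F$ whose words have the same traces as those of $R$. As $R(\theta)$ is always irreducible, $F(\theta)$ would be conjugate to it by a unique element of $\mathrm{PGL}_2(\R)$, continuous in $\theta$. But the elements at $0$ and $2\pi$ differ by $\diag(1,-1)$, so they lie in different components.
\end{remark}

\section{Obstructions for the remaining real forms}\label{sec:obstr}

We now construct the counterexamples, all with $\sigma=\mathrm{id}$ and $\vartheta=2\pi$. The obstruction is local when $G$ is simple, and global when $G_\R$ is a complex group.

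Let $\kappa$ be the Killing form, and consider the nondegenerate $G_\R$-invariant Hermitian form $\kappa(v,\tau w)$ on $\fg$. A root $\alpha$ of a $\tau$-stable maximal torus $T$ is \emph{imaginary} if $\tau\fg_\alpha=\fg_{-\alpha}$. It is then \emph{compact} or \emph{noncompact} according as this form is negative or positive on $\fg_\alpha$.

\begin{lemma}\label{lem:roots}
Let $G$ be simple, and let $\fg_\R$ be noncompact and not in \eqref{eq:list}. Then some $\tau$-stable maximal torus has imaginary roots $\alpha$ and $\beta$ such that $\beta$ is noncompact and $\langle\alpha,\beta^\vee\rangle$ is odd.
\end{lemma}

\begin{proof}
Suppose first that $\fg_\R$ has a compact Cartan subalgebra. All its roots are imaginary. The Dynkin diagrams show that a root $\beta$ has $\langle\alpha,\beta^\vee\rangle$ even for all $\alpha$ only in type $A_1$, or when $\beta$ is short in type $B_m$, including $B_2=C_2$. If all noncompact roots are of this kind, then $\fg=\fso_{2m+1}(\C)$ with $m\ge1$ and $\dim\fp\le2m$. This forces $\fg_\R=\fso(2m,1)$, which is excluded.

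Otherwise, by the classification \cite[Chapter VI]{Kna} and since $\fso(3,3)\cong\fsl_4(\R)$, the algebra $\fg_\R$ is $\fe_{6(6)}$ or $\fso(p,q)$ with $p\ge5$ and $q\ge3$ odd. Take a maximally compact Cartan subalgebra. For $\fe_{6(6)}$ the Vogan diagram has two adjacent imaginary simple roots, one of them noncompact. For $\fso(p,q)$ the imaginary roots are those of $\fso(p-1,q-1)$. They form a system $D_m$ with $m\geq3$ and include a noncompact root $\beta$, and some $\alpha$ among them has $\langle\alpha,\beta^\vee\rangle=1$.
\end{proof}

\begin{lemma}\label{lem:krein}
Under the hypotheses of Lemma~\ref{lem:roots} there is a tuple of loops, holomorphic on $\C^*$, which cannot be dressed into $G_\R$, although at each $\lambda\in\bbS^1\setminus\{\pm i\}$ it is conjugate into $G_\R$ and its centralizer is the center of $G$.
\end{lemma}

\begin{proof}
Take $T,\alpha,\beta$ from Lemma~\ref{lem:roots}, and for real $t\ne0$ put
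\[
\tau_t=\Int(\beta^\vee(t))\circ\tau .
\]
We claim that $\tau_t$ is conjugate to $\tau$. As $\beta$ is noncompact, the root homomorphism $\SL_2(\C)\to G$ can be chosen to intertwine $\tau$ with $\tau_0(a)=J(a^*)^{-1}J$, where $J=\diag(1,-1)$. The equation $a^{-1}\tau_0(a)=\diag(t,t^{-1})$ is solved by $a=\diag(|t|^{-1/2},|t|^{1/2})$ if $t>0$, and by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ times this matrix if $t<0$. The image $g$ of $a$ satisfies $\tau_t=\Int(g)^{-1}\circ\tau\circ\Int(g)$, as claimed. On the other hand, for $0\neq v\in\fg_\alpha$ the number
\begin{equation}\label{eq:sign}
\kappa(v,\tau_tv)=t^{-\langle\alpha,\beta^\vee\rangle}\kappa(v,\tau v)
\end{equation}
changes sign with $t$.

Let $(Z_j)$ be a basis of $\fg$ over $\R$. Since Cartan integers have modulus at most $3$, the maps $Y_j(t)=t^3(Z_j+\tau_tZ_j)$ are polynomials in $t$. For real $t\ne0$ they span the fixed algebra of $\tau_t$. Choose $c>0$ with $\|c\ad Y_j(t)\|<\log2$ for $t\in[-1,1]$. As $T\cap G_\R$ is Zariski dense in $T$, it contains an element $h$ for which $\alpha(h)$ is a simple eigenvalue of $\Ad h$. Note that $|\alpha(h)|=1$. Define the tuple $H$ by
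\[
H_0=h,\qquad H_j=\exp(cY_j(t)),\qquad t=\tfrac12(\lambda+\lambda^{-1})=\cos\theta .
\]

Let $\theta$ be real with $t\neq0$. Then $\tau_t$ fixes $H(\theta)$, so $H(\theta)$ is conjugate into $G_\R$. The logarithm series recovers $c\ad Y_j$ from $\Ad H_j$. Hence a holomorphic or antiholomorphic automorphism which fixes $H(\theta)$ fixes every $Y_j(t)$, and so it is the identity or $\tau_t$. In particular the centralizer of $H(\theta)$ is the center.

Suppose that $H$ can be dressed to $F$. By Lemma~\ref{lem:spread}, $F(\theta)$ is conjugate to $H(\theta)$ for real $\theta\ne\pi/2$ near $\pi/2$. By continuity, $\alpha(h)$ is a simple eigenvalue of $\Ad F_0(\theta)$ at $\pi/2$ as well, and its eigenline varies continuously. The map $\Ad F_0(\theta)$ preserves $\kappa(v,\tau w)$, so this line is orthogonal to all other generalized eigenspaces. The form is therefore nonzero on the line, and its sign is constant near $\pi/2$.

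Now write $F(\theta)=gH(\theta)g^{-1}$ for $\theta\ne\pi/2$. Then $\Int(g)^{-1}\circ\tau\circ\Int(g)$ fixes $H(\theta)$, so it equals $\tau_t$. The eigenline is spanned by $\Ad(g)v$, and the value of the form on this vector is $\kappa(v,\tau_tv)$. This contradicts \eqref{eq:sign}.
\end{proof}

\begin{lemma}\label{lem:complex}
Let $L$ be a simply connected simple complex group not of type $A$, with a compact conjugation $a\mapsto\bar a$. Let $G=L\times L$ and $\tau(a,b)=(\bar b,\bar a)$. Then there is a tuple of loops, holomorphic on $\C^*$ and conjugate into $G_\R$ at every point of $\bbS^1$, which cannot be dressed into $G_\R$.
\end{lemma}

\begin{proof}
Some simple root has coefficient $m\ge2$ in the highest root. Let $\varpi$ be the corresponding fundamental coweight of a compact maximal torus, and put $g(\theta)=\exp(i\theta\varpi/m)$ and $z=g(2\pi)$. Then $z$ is not central. Its centralizer $L_z$ is connected and semisimple of full rank, because its roots include the highest root and the other simple roots. Choose a tuple $h=\bar h$ which generates a dense subgroup of the compact form of $L_z$. The centralizer $Z$ of $h$ in $L$ is the finite center of $L_z$, and $z\in Z$. The orbit $O\cong L/Z$ of $h$ is Zariski closed, since $h$ generates a reductive algebraic group \cite{Ric}. The tuple
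\[
H(\theta)=\bigl(h,\;g(\theta)hg(\theta)^{-1}\bigr)
\]
is entire and $2\pi$-periodic, and it is everywhere conjugate to the real tuple $(h,h)$.

Suppose that $C=(C',C'')$ dresses $H$ to $F=(F',F'')$ with $\varepsilon=(\varepsilon',\varepsilon'')$. As $O$ is closed, $F'$ and $F''$ take values in $O$ on the whole strip. Lift them through the covering $L\to O$ to continuous maps $a$ and $b$, with $a=C'$ and $b=C''g$ on $\R+i\delta$. The equations
\[
a(\theta+2\pi)=\varepsilon'a(\theta),\qquad b(\theta+2\pi)=\varepsilon''b(\theta)z
\]
hold on this line, and by uniqueness of lifts they hold on the strip. On $\R$ we have $F''=\overline{F'}$, so $b=\bar az_0$ for a constant $z_0\in Z$. Hence $\overline{\varepsilon'}\,b=\varepsilon''bz$. But $\varepsilon\in\calN$ means that $(\varepsilon'')^{-1}\overline{\varepsilon'}$ is central. So $z$ is central, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}, {\rm(ii)} implies {\rm(iii)}]
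The group $G$ is a direct product of $\tau$-stable factors, one for each simple ideal of $\fg_\R$. If (iii) fails, then Lemma~\ref{lem:krein} or Lemma~\ref{lem:complex} gives a counterexample in one factor. It remains a counterexample in $G$, because a dressing projects to that factor. The last assertion of the theorem is contained in Lemma~\ref{lem:krein}.
\end{proof}

\section{Open Problems}

\textbf{1. The excluded real forms.}
Theorem~\ref{thm:real} does not say which individual tuples can be dressed when (iii) fails. For classical groups, Step 2 of Lemma~\ref{lem:local} asks for an invariant unimodular lattice, a question studied through equivariant Witt groups in \cite{BT}. A criterion valid for all types would be of interest.

\smallskip
\textbf{2. Closing the surfaces.}
For noncompact $G_\R$ the Iwasawa decomposition is not global, and we do not control where the dressed frame leaves its open cells. Our results also leave aside the closing conditions at the Sym points, and the involutions covering $\lambda\mapsto-1/\bar\lambda$ that occur in \cite{BHS}.

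\end{document}
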